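# The Steady State of a Meandering River

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice rivers in which a curvature instability and noise compete with the formation of ox-bow lakes. For a river in the plane we prove that cutoffs produce a unique steady state, whatever the migration rates. For a directed river we bound the sinuosity, uniformly in the length, for all parameter values. On a surface in parameter space we find the steady state exactly, although detailed balance is violated. There we calculate the line tension generated by the ox-bows and prove that long-wavelength fluctuations obey the Edwards–Wilkinson equation. We also give a planar cutoff rule whose steady state is exactly the self-avoiding walk, and show that this is impossible for finite-range migration when every loop can be cut.

---

A river on an alluvial plain lengthens as its bends grow, and shortens when a bend is cut off to form an ox-bow lake. Whether these processes come into balance, and what the river then looks like, is the basic question about its long-time behaviour. Previous work on it is of two kinds. The first is numerical. Simulations with cutoffs reach a statistically steady state [1–3], in which the cutoffs also act as a source of noise [4] and of chaos [5]. For a lattice river, Liverpool, Ball and Edwards [6] found stretched random walks, exponents close to those of the Edwards–Wilkinson (EW) equation [7], and evidence of a subcritical self-avoiding walk (SAW). The second kind is analytical but approximate. Liverpool and Edwards [8] reduced the migration of the channel to

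$$
\partial_t\mathbf r+\zeta\,\partial_s\mathbf r=-A\,\partial_s^2\mathbf r-B\,\partial_s^4\mathbf r+\boldsymbol\eta, \tag{1}
$$

where $\boldsymbol\eta$ is white noise of strength $D$. They assumed that ox-bows lead to a steady state and expanded in the size of the loops. They concluded that this state is close to a SAW, with $A$ renormalised to $\tilde A=-2AD/B$. In their simulations the spread $Y_g$ of a reach grew first linearly with its length and then as the square root. To our knowledge none of these statements has been proved for a model with cutoffs, and no exact steady state is known.

In this letter we prove such statements for lattice rivers. We first treat a planar river in which any loop may be cut, for which existence and uniqueness can be settled. We then turn to a directed river, for which the steady state, the crossover in $Y_g$, the coefficient $\tilde A$ and the large-scale dynamics can all be calculated.

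Let the river $\omega$ be a SAW on the square lattice from $(0,0)$ to $(X,0)$, with $|\omega|$ bonds. The site $(-1,0)$ is occupied by a fixed inlet. A *migration* replaces one, two or three consecutive bonds on a unit square by the other bonds of that square, provided the river stays self-avoiding [9]. Its rate may depend on $\omega$ in any way between two positive constants, so it can include instability, stiffness and noise. A *contact* is a pair of neighbouring sites of $\omega$ that are not consecutive. At rate $c>0$ the river takes the bond across a contact and abandons the loop. The rate of lengthening is at most proportional to $|\omega|$, here and in the models below, so only finitely many events occur in finite time.

**(I)** *The planar river has a unique steady state, approached exponentially fast and uniformly over initial states.*

To see this, suppose that exactly the first $j<X$ bonds run straight downstream. The next site is $(j,\pm1)$, say $(j,1)$. Say that the river is at stage $2j+1$ if the site after that is $(j+1,1)$, and at stage $2j$ otherwise. The straight river is at stage $2X$. From any other river, the first applicable move in the following list raises the stage.

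1. If $(j+1,0)$ is on the river, cut its contact with $(j,0)$.
2. If the stage is odd, move the corner $(j,1)$ to $(j+1,0)$.
3. If $(j+1,1)$ is on the river, cut its contact with $(j,1)$.
4. Push the bond from $(j,0)$ to $(j,1)$ one unit downstream.

The stage therefore rises at a rate of at least some $w_0>0$. It depends only on the first $X+1$ bonds. These are altered only by migrations on adjacent squares and by cutoffs at adjacent contacts, so the stage falls at a rate of at most $CX$. Any river is thus straight after unit time with probability at least $\varepsilon=e^{-CX}\Pr[\mathrm{Poisson}(w_0)\ge 2X]$. This is Doeblin's condition. It gives a unique steady state and a total variation distance from it of at most $(1-\varepsilon)^{\lfloor t\rfloor}$.

It is natural to ask whether this state is the subcritical SAW. That has weight $x^{|\omega|}$ with $x<1/\mu$, where $\mu$ is the connective constant.

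**(II)** *If the migration rates are translation invariant and depend only on the river within a fixed distance, then $x^{|\omega|}$ is not stationary for any $0<x<1/\mu$.*

Divide the stationary master equation at $\omega$ by $x^{|\omega|}$. The gain and loss through migration, and the loss through cutoffs, are then sums of local terms. The gain through cutoffs is $c\sum_{e\in\omega}Z_e$. Here $Z_e=\sum_\pi x^{|\pi|-1}$ runs over the self-avoiding detours $\pi\neq e$ that join the ends of the bond $e$ and otherwise avoid $\omega$.

Take for $\omega$ the hairpin $(0,0)\to(0,T)\to(r,T)\to(r,0)\to(X,0)$, with $r$ large and $T\to\infty$. The local terms total $\alpha T+O(1)$, with $\alpha$ independent of $r$. Since $x<1/\mu$, the weight of all detours in the empty plane is finite. Dominated convergence then gives $\sum_eZ_e=2T(z+z_r)+o(T)$, where $z$ counts detours from a wall into a half-plane and $z_r$ counts those between two walls a distance $r$ apart. Stationarity requires $\alpha+2c(z+z_r)=0$ for all large $r$. This is impossible, because $z_r$ is strictly increasing.

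The constant $\varepsilon$ in (I) vanishes as $X$ grows, so (I) says little about long rivers. For these we take the stretched configurations of Ref. [6] as a guide and pass to a directed river.

Divide the valley into $N\ge5$ transverse strips. The river crosses strip $j$ at an integer position $h_j$, and successive crossings are joined by *limbs* $u_j=h_{j+1}-h_j$. The limbs are periodic in $j$. Their sum $S$ is conserved, and the length of the river is $L=N+\sum_j|u_j|$. Write $\Delta h_j=u_j-u_{j-1}$ and $[a]_+=\max(a,0)$. Migration consists of steps $h_j\to h_j\pm1$ at rates

$$
w_j^\pm=\tfrac12D+A[\pm u_{j-1}]_++A[\mp u_j]_++B[\mp\Delta^2h_j]_+ . \tag{2}
$$

The mean velocity is exactly $w_j^+-w_j^-=-A\Delta h_j-B\Delta^2h_j$. This is the transverse part of Eq. (1), with downstream distance in place of arc length and with $\zeta$ removed by passing to a moving frame. The steps add shot noise to the noise $D$.

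Let $\hat h_k=N^{-1/2}\sum_je^{-ikj}h_j$ and $\lambda_k=2-2\cos k$. For $S=0$ and without cutoffs,

$$
\frac{d}{dt}\langle|\hat h_k|^2\rangle\ge2\lambda_k(A-B\lambda_k)\langle|\hat h_k|^2\rangle+D,
$$

so the mean square width of a long river grows exponentially whenever $A>0$.

We now add the cutoffs. Every unit length of a limb is breached, on each side, at rate $c$, and the river then crosses the adjacent strip at that level. Precisely:

> For each neighbour $i=j\pm1$, and each integer $y$ between $h_j$ (excluded) and $h_i$ (included), $h_j$ jumps to $y$ at rate $c$.

If both limbs of the strip reach the level $y$, this is a neck cutoff and the bend beyond it is abandoned. Otherwise it is a chute cutoff or a sideways shift of part of a limb. It never lengthens the river. For limbs of one sign these jumps are a lattice form of the stick process [10].

Let $\mathcal G$ be the generator of the dynamics. Summing over jumps, the velocity $v_j$ of $h_j$ and its rate of squared displacement $Q_j$ are

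$$
\begin{aligned}
v_j&=\phi(u_j)-\phi(u_{j-1})-B\Delta^2h_j, &\phi(u)&=-Au+\tfrac c2\,u(|u|+1),\\
Q_j&=w_j^++w_j^-+\psi(u_j)+\psi(u_{j-1}), &\psi(u)&=\tfrac c6\,|u|(|u|+1)(2|u|+1).
\end{aligned}\tag{3}
$$

**(III)** *For $S=0$ and all $A,B\ge0$ and $D,c>0$, the limbs have a unique steady state, reached from every initial state. For every $N$ it satisfies*

$$
\langle|u_j|^3\rangle^{1/3}\le1+\frac{6A}{c}+\Big[\frac{3(D+2B)}{c}\Big]^{1/3}. \tag{4}
$$

Thus any positive cutoff rate keeps the sinuosity $\langle L\rangle/N$ bounded, however strong the instability and however long the river.

For the proof let $W=\sum_j(h_j-\bar h)^2$, where $\bar h$ is the mean position. A jump of $h_j$ by $n$ changes $W$ by $2n(h_j-\bar h)+n^2(1-1/N)$. Summation by parts gives

$$
\mathcal GW\le\sum_j\big[-2u_j\phi(u_j)-2B(\Delta h_j)^2+D+2A|u_j|+B|\Delta^2h_j|+2\psi(u_j)\big].
$$

Since $\sum_j|\Delta^2h_j|\le4\sum_j|\Delta h_j|\le2\sum_j[(\Delta h_j)^2+1]$, we obtain

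$$
\mathcal GW\le-\sum_jg(|u_j|),\qquad g(n)=\tfrac c3(n^3-n)-2An(n+1)-D-2B. \tag{5}
$$

The chain is irreducible because $D>0$, and $\mathcal GW\le-1$ outside a finite set. Foster's criterion [11] therefore gives existence, uniqueness and convergence.

Integrating (5) gives $\int_0^t\langle\sum_jg(|u_j|)\rangle\,dt'\le W(0)$. The function $g$ is bounded below, and the steady state is translation invariant by uniqueness. Hence $\langle g(|u_j|)\rangle\le0$ in that state, by Fatou's lemma. With $U=\langle|u_j|^3\rangle^{1/3}$, Hölder's inequality turns this into

$$
U(U+1)(U-1-6A/c)\le3(D+2B)/c,
$$

which implies (4).

We next calculate the steady state. For the moment take $A>0$, $B=0$ and

$$
D=4A(1+A/c). \tag{6}
$$

We shall restore $B$ later, and show that in physical units Eq. (6) amounts to a choice of the transverse lattice step.

**(IV)** *For every $N$ and $S$ the steady state is exactly the partially directed SAW,*

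$$
P\propto x^{L},\qquad x=\sqrt{\frac{A}{A+c}}. \tag{7}
$$

A neck cutoff of depth two or more has no reverse move, so (7) does not come from detailed balance. We show instead that the moves of each single $h_j$ carry no net current across any level. The mechanism is related to that of populations with linear growth and random catastrophes [12].

Fix the two neighbours of $h_j$ at $m\le M$. Put $q=x^2$ and $\rho=A/c=q/(1-q)$, so that (6) reads $D(1-q)=4A$. The conditional weight $p(y)$ of $h_j=y$ is $1$ on $[m,M]$, $q^{y-M}$ above it and $q^{m-y}$ below it. Consider the current between $y$ and $y+1$.

For $y\ge M$ let $n=2y-m-M$. Migration carries a net upward current

$$
\big[An+\tfrac12D(1-q)\big]p(y)=A(n+2)\,p(y).
$$

No cutoff crosses upwards. From any position above $y$ there are $(y-m+1)+(y-M+1)=n+2$ cutoffs that cross downwards. Their current is

$$
c(n+2)\sum_{y'>y}p(y')=c\rho\,(n+2)\,p(y),
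$$

and the two currents cancel. The case $y<m$ follows by reflection.

For $m\le y<M$ the noise carries no current, and the net upward current of migration is $A(y-m)-A(M-y-1)$. The net downward current of the cutoffs is

$$
c(y-m+1)(M-y+\rho)-c(M-y)(y-m+1+\rho)=c\rho\,(2y+1-m-M),
$$

which is the same. So (7) solves the stationary master equation. It is normalisable and the chain is irreducible and non-explosive, so it is the unique steady state [13].

The statistics of the river follow at once. Mixing (7) over $S$ gives a stationary state with independent limbs,

$$
P(u)=\frac{1-x}{1+x}\,x^{|u|},\qquad\sigma^2=\langle u^2\rangle=\frac{2x}{(1-x)^2}. \tag{8}
$$

By the local central limit theorem this is also the $N\to\infty$ law of any finite set of limbs at $S=0$. The sinuosity is

$$
\Sigma=1+\langle|u|\rangle=1+\frac{2\sqrt{A(A+c)}}{c}. \tag{9}
$$

A strip holds a bend of depth at least $n\ge1$ with probability $2x^{2n}/(1+x)^2$. Neck cutoffs that shorten the river by $2n$ therefore occur at rate $4c\,x^{2n}/(1+x)^2$ per strip.

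To find the spread, follow the river one bond at a time, and let $e_s\in\{0,\pm1\}$ be the transverse part of bond $s$. By (8) this sequence is a Markov chain. A transverse bond is repeated with probability $x$ and is otherwise followed by a downstream bond. After a downstream bond the two signs are equally likely. Hence $\langle e_0e_s\rangle=(1-1/\Sigma)\,x^{|s|}$, and the mean square transverse displacement over arc length $s$ is

$$
R(s)=\Big(1-\frac1\Sigma\Big)\Big[\frac{1+x}{1-x}\,s-\frac{2x(1-x^s)}{(1-x)^2}\Big]. \tag{10}
$$

A reach of length $s$ has $Y_g^2=(s+1)^{-2}\sum_{n=1}^s(s+1-n)R(n)$. For $c\ll A$ this gives $Y_g^2\simeq s^2/12$ when $1\ll s\ll2A/c$, and $Y_g^2\simeq2As/3c$ when $s\gg2A/c$. This is the crossover seen numerically in Ref. [8], now with its full form and its length scale.

We turn to the dynamics. Below, $\|\cdot\|$ is the root mean square in the steady state.

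**(V)** *Under the conditions of (IV), for every $N$ and $S$,*

$$
\|e^{t\mathcal G}f-\langle f\rangle\|\le e^{-ct/N^2}\|f-\langle f\rangle\|. \tag{11}
$$

*Starting from (8), the modes $\xi_n(\tau)=\hat u_{2\pi n/N}(N^2\tau)$, $n=1,2,\dots$, converge in finite-dimensional distributions as $N\to\infty$. The limits are independent stationary complex Ornstein–Uhlenbeck processes with variance $\sigma^2$ and decay rate $\nu(2\pi n)^2$. These are the modes of the slope in the EW equation*

$$
\partial_th=\nu\,\partial^2h+\sqrt{2\nu\sigma^2}\;\eta_0,\qquad\nu=c+2\sqrt{A(A+c)}, \tag{12}
$$

*where $\eta_0$ is unit white noise.*

So the renormalised coefficient is exactly $\tilde A=-\nu=-c\Sigma$. It has the sign anticipated in Ref. [8], and it tends to $-2A$ as $c/A\to0$. Rare cutoffs do not stabilise weakly, because the bends grow correspondingly large before they are cut.

We first prove (11). Let $\mathcal E_j(f)$ be half the mean rate of squared change of $f$ due to cutoffs at $j$. Stationarity and Fatou's lemma give

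$$
-\langle f\,\mathcal Gf\rangle=\lim_{t\to0}\frac{\|f(t)-f(0)\|^2}{2t}\ge\sum_j\mathcal E_j(f). \tag{13}
$$

Condition on all positions but $h_j$, and let $Z=\sum_yp(y)\ge1+2\rho$. A pair $y<y'$ is joined by a cutoff in at least one direction unless $y<m$ and $y'>M$. Let $J$ be the sum of $p(y)p(y')[f(y')-f(y)]^2$ over the joined pairs. Since $p\le1$, the conditional value of $\mathcal E_j$ is at least $cJ/2Z$. For the other pairs use

$$
[f(y')-f(y)]^2\le2[f(y')-f(m)]^2+2[f(m)-f(y)]^2 .
$$

Each tail of $p$ has weight $\rho$, so the conditional variance obeys $\mathrm{Var}_jf\le(1+2\rho)J/Z^2\le J/Z$. Thus $\langle\mathrm{Var}_jf\rangle\le(2/c)\,\mathcal E_j(f)$.

Next consider a block of $\ell$ limbs with fixed ends. Its heat-bath dynamics resamples each interior $h_j$ from $p/Z$ at unit rate. This dynamics has spectral gap at least $1-\cos(\pi/\ell)\ge2/\ell^2$, by the following known argument [14].

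The law $p/Z$ has mean $(h_{j-1}+h_{j+1})/2$. It increases stochastically with each neighbour, because $|\cdot|$ is convex. Two ordered configurations $h\le h'$ can therefore be coupled so as to stay ordered, and the mean of $\sum_j\sin(\pi j/\ell)(h_j'-h_j)$ then decays at rate $1-\cos(\pi/\ell)$. Comparing any two configurations with their maximum shows that bounded observables relax in mean square at least at this rate. Since the heat bath is reversible, this bounds its gap.

Combining the two estimates gives

$$
\langle\mathrm{Var}_{\rm block}f\rangle\le\frac{\ell^2}{2}\sum_{j\ \rm interior}\langle\mathrm{Var}_jf\rangle\le\frac{\ell^2}{c}\sum_{j\ \rm interior}\mathcal E_j(f), \tag{14}
$$

where the variance on the left is conditional on the block sum and on the limbs outside. Taking $\ell=N$ and using (13) proves (11).

To derive (12), note from (3) that $\mathcal Gu_j=\Delta[\phi(u)]_j$. Write $\phi(u)=\nu u+V(u)$, with $\nu$ chosen so that $\langle uV\rangle=0$. Also $\langle V\rangle=0$, because $V$ is odd. From (8), $\langle|u|^3\rangle/\sigma^2=(1+4x+x^2)/(1-x^2)$, so

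$$
\nu=\frac{\langle u\phi\rangle}{\sigma^2}=-A+c\,\frac{1+2x}{1-x^2}=c+2\sqrt{A(A+c)} .
$$

For $k=2\pi n/N$ we have the exact equation

$$
\hat u_k(t)=\hat u_k(0)-\nu\lambda_k\int_0^t\hat u_k\,dt'-\lambda_k\int_0^t\hat V_k\,dt'+\mathcal M_k(t), \tag{15}
$$

where $\mathcal M_k$ is a martingale. We show that the term in $V$ vanishes in mean square for $t=N^2\tau$, uniformly for bounded $\tau$. The argument follows the standard route to the Boltzmann–Gibbs principle [15].

Divide the limbs into blocks of $\ell$. In $\hat V_k$, drop the fewer than $\ell$ limbs left over, and replace $e^{-ikj}$ by its value at the start of each block. The mean square error is at most $\langle V^2\rangle(k^2\ell^2+\ell/N)$. This is negligible, since $\lambda_kt$ is bounded. In each block $b$ write $\sum_jV(u_j)=F_b+G_b$, where $G_b$ is the conditional mean given the block sum $S_\ell$.

The $G_b$ are independent and centred, so they contribute $O(\langle G_b^2\rangle/\ell)$ in mean square. We have $|\langle Ve^{i\theta u}\rangle|\le C\theta^2$ and $|\langle e^{i\theta u}\rangle|\le e^{-C'\theta^2}$ for $|\theta|\le\pi$. Fourier inversion then gives $|\langle V(u_1)\mathbf 1\{S_\ell=s\}\rangle|\le C\ell^{-3/2}$ for all $s$. By the local central limit theorem, $G_b$ is therefore bounded independently of $\ell$ on $|S_\ell|\le a\sqrt\ell$, for any fixed $a$. The complementary event has probability at most $\sigma^2/a^2$, and $\langle G_b^4\rangle\le C\ell^2$, so that event contributes at most $C\ell/a$ to $\langle G_b^2\rangle$. Hence $\langle G_b^2\rangle/\ell\to0$ as $\ell\to\infty$.

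Let $F$ be the real or imaginary part of the contribution of the $F_b$ to $\hat V_k$. By (13), (14) and the Cauchy–Schwarz inequality,

$$
|\langle Ff\rangle|\le K\,(-\langle f\mathcal Gf\rangle)^{1/2},\qquad K=\ell\sqrt{\langle V^2\rangle/c}.
$$

Following Ref. [16], take $f=(1/t-\mathcal G)^{-1}F$. Then $\|f\|^2/t-\langle f\mathcal Gf\rangle=\langle Ff\rangle$, so $-\langle f\mathcal Gf\rangle\le K^2$ and $\|f\|^2\le K^2t$. Now $\int_0^tF\,dt'$ equals $t^{-1}\int_0^tf\,dt'+f(0)-f(t)$ plus a martingale of variance $-2t\langle f\mathcal Gf\rangle$. Its norm is therefore at most $5K\sqrt t$, and its contribution to (15) is $O(\ell/N)$. Letting $N\to\infty$ and then $\ell\to\infty$ removes the term in $V$.

It remains to identify the noise. A jump of $h_j$ by $d$ changes $\hat u_k$ by $d\,N^{-1/2}e^{-ikj}(e^{ik}-1)$. The covariation of $\mathcal M_k$ and $\mathcal M_{k'}^*$, for $k$ and $k'$ of either sign, thus grows at rate

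$$
(e^{ik}-1)(e^{-ik'}-1)\,N^{-1}\sum_je^{-i(k-k')j}Q_j .
$$

Under (8) the average over $j$ equals $\langle Q\rangle\delta_{kk'}$, up to $O(N^{-1/2})$ in norm. Stationarity of $\langle|\hat u_k|^2\rangle$ gives $\langle Q\rangle=2\langle u\phi\rangle=2\nu\sigma^2$. The fourth powers of the jumps up to time $N^2\tau$ have a mean sum of order $N^{-3}$.

By the martingale central limit theorem [17], the $\mathcal M_k(N^2\tau)$ with $n\ge1$ converge to independent complex Brownian motions of variance $2\nu\sigma^2(2\pi n)^2\tau$. Since the limiting covariation is deterministic, they are independent of the initial modes, which are Gaussian in the limit by (8). Solving the linear equation (15) completes the proof of (V).

We now give two extensions. The first restores the stiffness. We have $-A\Delta-B\Delta^2=-(A-4B)\Delta-B\Delta_2$, where $\Delta_2h_j=h_{j+2}-2h_j+h_{j-2}$. Let single crossings move by the rules of (IV), with parameters $(A_1,D_1,c_1)$. Let each pair $(h_j,h_{j+1})$ also move rigidly by the same rules, with $u_{j-1}$ and $u_{j+1}$ as its limbs and with parameters $(A_2,D_2,c_2)$. Choose $A_1=A-4B>0$ and $A_2=B$, and let both sets obey (6) with a common ratio $A_i/c_i=\rho$. The mean migration velocity is then $-A\Delta h-B\Delta^2h$.

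A pair move changes two limbs and conserves their sum, so the current balance in (IV) applies to it unchanged. The steady state is again (7), with $c=c_1+4c_2=A/\rho$. In the proof of (V), $c_1$ replaces $c$ in (11), (14) and $K$, and $(A_1\lambda_k+A_2\lambda_{2k})/A$ replaces $\lambda_k$ in (15). The two multipliers agree to order $k^2$, so (12) holds as it stands. In particular $\tilde A$ does not depend on $B$.

The long-wavelength noise strength $D=D_1+4D_2$ still obeys (6). In physical units, let the strips have width $b$, the transverse step be $\epsilon$, and the cutoff rate be $c=\gamma\epsilon$. The two conditions become

$$
b>2\sqrt{B/A},\qquad bD=4A\epsilon\Big(\epsilon+\frac{A}{b^2\gamma}\Big). \tag{16}
$$

The first says that the strips are wider than about the smallest meander. The second has one positive root $\epsilon$. Every positive choice of $A$, $B$, $D$ and $\gamma$ therefore has an exactly solvable lattice version.

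The second extension returns to the plane, with overhangs allowed, and cuts only thin bends. For a bond $e$ of $\omega$ and either of its normal directions, define the depth $n\ge0$ as the largest distance over which the river runs straight back from both ends of $e$. The bond advances one unit at rate $A(n+1)$ if the two sites ahead are free. The bend is cut at each of its $n$ levels at rate $c$, or at rate $c+A$ if the advance is blocked. Corners flip at any constant rate.

**(VI)** *If $A/c<1/(\mu^2-1)$, the planar SAW with weight $x^{|\omega|}$ and $x^2=A/(A+c)$ is an exact steady state of this dynamics.*

Indeed, advancing a bond from depth zero produces a family of rivers of depths $0,1,\dots,H$, where $H\le\infty$ is the depth at which it is blocked. Their weights are proportional to $q^n$. Each choice of river, bond and normal lies in exactly one such family. Since $c+A=c/(1-q)$, the cutoffs carry a current

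$$
(n+1)\Big[c\sum_{n<n'<H}q^{n'}+(c+A)q^H\Big]=(n+1)\frac{c\,q^{n+1}}{1-q}=A(n+1)q^n
$$

across the gap between depths $n<H$ and $n+1$. This equals the current of advances. Corner flips are symmetric and preserve length, so the weight solves the stationary master equation. It is normalisable because $x<1/\mu$. Every move can be undone by a sequence of moves, so Ref. [13] applies on each communicating class, and (VI) follows.

In conclusion, ox-bows provably stabilise lattice rivers for all values of the migration parameters, and for a directed river they do so uniformly in its length. The balance between a linear instability and irreversible cutoffs can be solved exactly. It gives a SAW steady state, the crossover (10), and EW dynamics with a tension equal to the cutoff rate times the sinuosity. We have not proved these scaling laws away from the surface (6), for the planar river in which every loop can be cut, or for a continuous curve. Result (II) shows that for that planar river the subcritical SAW can be at best an asymptotic description.

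---

[1] A. D. Howard and T. R. Knutson, Water Resour. Res. **20**, 1659 (1984).

[2] H.-H. Stølum, Science **271**, 1710 (1996).

[3] C. Camporeale, P. Perona, A. Porporato and L. Ridolfi, Water Resour. Res. **41**, W12403 (2005).

[4] C. Camporeale, E. Perucca and L. Ridolfi, J. Geophys. Res. **113**, F01001 (2008).

[5] B. Noh and O. Wani, Commun. Earth Environ. (2026).

[6] T. B. Liverpool, R. C. Ball and S. F. Edwards, Europhys. Lett. **30**, 181 (1995).

[7] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[8] T. B. Liverpool and S. F. Edwards, Phys. Rev. Lett. **75**, 3016 (1995); arXiv:cond-mat/9608080.

[9] These are the moves of the BFACF algorithm; see N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993), Chap. 9.

[10] T. Seppäläinen, Electron. J. Probab. **1**, no. 4 (1996); S. Feng, I. Iscoe and T. Seppäläinen, Stochastic Process. Appl. **66**, 147 (1997).

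[11] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993). An irreducible non-explosive chain is positive recurrent if some $W\ge0$ has $\mathcal GW\le-1$ outside a finite set and $\mathcal GW$ finite on it.

[12] P. J. Brockwell, J. Gani and S. I. Resnick, Adv. Appl. Probab. **14**, 709 (1982).

[13] J. R. Norris, *Markov Chains* (Cambridge University Press, 1997), Secs. 3.5 and 3.6. For an irreducible non-explosive chain, a normalised solution of the stationary master equation is the unique invariant and limiting law.

[14] D. B. Wilson, Ann. Appl. Probab. **14**, 274 (2004); F. Martinelli and A. Sinclair, Ann. Appl. Probab. **22**, 1136 (2012); P. Caputo, C. Labbé and H. Lacoin, arXiv:2007.10108.

[15] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems* (Springer, 1999), Chap. 11.

[16] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

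[17] S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, 1986), Theorem 7.1.4. Martingales converge to a Brownian motion if their continuous predictable covariations converge in probability to its covariance and their largest jump vanishes in mean square.
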